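\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\Pcr}{P_{\rm cr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{A sharp stability criterion for high-power necklace solitary waves on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the linear stability of necklace solitary waves of the two-dimensional cubic Schr\"odinger equation on rectangles, discs, and annuli, for all large propagation constants~$\mu$. Let $d$ be the inradius of the cell that holds one pearl, and let $2m$ be the distance between neighboring pearls, measured within the domain. We prove that the necklace is linearly stable if and only if $m\ge 2d$. In that case, linearly stable $n$-pearl necklaces exist at every power just below $n\Pcr$, where $\Pcr$ is the critical power for collapse. Thin annuli and long rectangles thus support linearly stable solitary waves of arbitrarily high power. If $m<2d$, the necklace is linearly and orbitally unstable, with growth rate $\exp(-(m/2+o(1))\sqrt\mu)$.

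Fibich and Shpigelman found numerically that four pearls on an annulus with radii in the ratio 1:2 are stable between $3.1\Pcr$ and $3.7\Pcr$. Our result proves that linear stability above $\Pcr$ does occur. It also shows that this necklace is linearly stable at powers arbitrarily close to $4\Pcr$, where it was believed to be unstable.
\end{abstract}

{\bf Keywords:} necklace beams; nonlinear Schr\"odinger equation; bounded domains; stability; Krein signature

\tableofcontents

\section{Introduction}

A laser beam that is guided through a Kerr medium by a reflecting wall is described by the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
i\psi_z(z,x)+\Delta\psi+|\psi|^2\psi=0,\quad x\in D\subset\mathbb R^2,\qquad \psi|_{\partial D}=0 .
\end{equation}
We are concerned with its solitary waves $e^{i\mu z}R(x)$, where $R$ is real and
\begin{equation}\label{eq:R}
\Delta R-\mu R+R^3=0,\qquad R|_{\partial D}=0 .
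\end{equation}
The ground states on a disc are stable; see Fibich and Merle~\cite{FM}, Fukuizumi, Hadj Selem, and Kikuchi~\cite{FHK}, and Noris, Tavares, and Verzini~\cite{NTV}. Their power $\int R^2$, however, is below the critical power for collapse~$\Pcr$.

One way to carry more power is to place $n$ beams (``pearls'') of alternating signs side by side. Such necklaces were introduced in free space by Solja\v ci\'c, Sears, and Segev~\cite{SSS}. Fibich and Shpigelman~\cite{FS} constructed necklace solitary waves on rectangles, discs, and annuli, and studied their stability numerically. Their necklaces lose stability well below~$\Pcr$. On the annulus $\frac12<|x|<1$, however, the four-pearl necklace regains it for $23\lesssim\mu\lesssim73$, i.e., between $3.1\Pcr$ and $3.7\Pcr$. They concluded that this necklace is unstable for all larger~$\mu$, that the growth rate is asymptotically linear in~$\mu$, and that convex domains have no second stability regime.

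Later rigorous work has dealt with the existence and Morse index of solutions of prescribed power, and with the stability of local minimizers; see Pierotti and Verzini~\cite{PV} and Pellacci et al.~\cite{PPVV}. Necklaces in annular potentials with other nonlinearities were studied numerically in~\cite{CQ,Sat}. Chapman et al.~\cite{Chap} used numerics and formal asymptotics to analyze the spectrum of collapsing multi-peak profiles in free space. To the best of our knowledge, no solitary wave of~\eqref{eq:NLS} with power above $\Pcr$ has been proved to be linearly stable, and no criterion for this is known.

In this study we obtain such a criterion. Let $d$ be the inradius of the cell occupied by one pearl, and let $m$ be the distance within the cell from its center to the nearest interface between pearls. Then {\em for all large $\mu$, the necklace is linearly stable if and only if}
\begin{equation}\label{eq:crit}
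m\ge 2d .
\end{equation}
No symmetry is imposed on the perturbations.

Section~\ref{sec:review} collects the known results that we use, and Section~\ref{sec:pearl} describes a single pearl at high power. In Section~\ref{sec:stab} we prove the criterion (Theorem~\ref{thm}) and obtain the following results for large~$\mu$:
\begin{enumerate}
\item On the annulus $a<|x|<b$, a necklace with $n\ge4$ pearls is linearly stable if and only if
\begin{equation}\label{eq:ann}
\sin\frac{\pi}{n}\ge \frac{2(b-a)}{b+a}.
\end{equation}
This holds for the four-pearl necklace of~\cite{FS}, since $1/\sqrt2>2/3$. The instability reported there for $\mu\gtrsim73$ therefore does not persist as $\mu\to\infty$.
\item On a disc, and on a rectangle divided into squares, all necklaces are unstable, as predicted in~\cite{FS}.
\item A row of rectangular cells is linearly stable if the cells are at least twice as long as they are wide. Thus {\em high-power stability does not require a hole}.
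\item Under~\eqref{eq:crit}, every power slightly below $n\Pcr$ is carried by a linearly stable necklace. Since $n$ is arbitrary, {\em there is no universal upper bound on the power of linearly stable solitary waves}, even among convex domains.
\item When~\eqref{eq:crit} fails, the growth rate does not increase linearly in~$\mu$. It tends to zero as $\exp(-(m/2+o(1))\sqrt\mu)$.
\end{enumerate}

The following heuristic, which is not used in the proofs, explains the factor~2 in~\eqref{eq:crit}. In free space a pearl can change its width at no cost. The walls resist this with a stiffness $t\approx e^{-2d\sqrt\mu}$, while neighboring pearls exchange power through a coupling $\epsilon\approx e^{-2m\sqrt\mu}$. The resulting eigenvalue equation $\Omega^4+t\Omega^2+\epsilon=0$ has imaginary roots only if $t^2\ge4\epsilon$. In lattices, where each site is strongly confined, alternating signs are known to be stable at weak coupling~\cite{PKF}. Here the confinement is itself exponentially weak, and the pearls are also free to move.

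Two questions remain open. First, our threshold for $\mu$ is not explicit, so we neither confirm nor contradict any computation in~\cite{FS} at a given~$\mu$. Second, under~\eqref{eq:crit} we prove that nonlinear perturbations of size $\alpha$ remain $O(\alpha)$ over distances of order $1/\alpha$, but we do not prove orbital stability for all~$z$.

\medskip\noindent{\bf A note on notations.}
The $L^2$ norm and inner product are $\|\cdot\|$ and $\ip{\cdot}{\cdot}$. We write $q[f]=q(f,f)$ for a quadratic form, and $\nu$ for the outward normal. The domain and $n$ are fixed, $\mu$ is large, and $o(\cdot)$ refers to $\mu\to\infty$. Unless stated otherwise, $c,C>0$ do not depend on~$\mu$.

\section{NLS on a bounded domain}\label{sec:review}

Equation~\eqref{eq:NLS} is locally well posed in $H^1_0(D)$, solutions persist while their $H^1$ norm is bounded, and they conserve
$$
P(\psi)=\|\psi\|^2,\qquad H(\psi)=\|\nabla\psi\|^2-\tfrac12\|\psi\|_{L^4}^4 ,
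$$
see~\cite[Section~3.6]{Caz}. Let
$$
I_\mu(v):=\frac{\|\nabla v\|^2+\mu\|v\|^2}{\|v\|_{L^4}^2}.
$$
Let $Q\in H^1(\mathbb R^2)$ be the positive radial solution of $\Delta Q-Q+Q^3=0$. Then $\Pcr=\|Q\|^2$, and we set $M:=\int|x|^2Q^2$. We use the following facts~\cite{Kwong,Lions,W83,W85}.
\begin{enumerate}
\item[(Q1)] A nonnegative minimizing sequence for $I_1$ on $H^1(\mathbb R^2)$, normalized by $\|v\|_{H^1}^2=\|v\|_{L^4}^4$, converges to $Q$ in $H^1$ after translations.
\item[(Q2)] $H(v)\ge(1-P(v)/\Pcr)\|\nabla v\|^2$, with strict inequality if $v\ne0$ has compact support.
\item[(Q3)] The operator $-\Delta+1-Q^2$ is positive definite on $Q^\perp$. The form of $-\Delta+1-3Q^2$ is nonnegative on $Q^\perp$, and vanishes there only on the span of $Q+x\cdot\nabla Q$, $\partial_1Q$, and $\partial_2Q$.
\end{enumerate}

\section{Necklace solitary waves}\label{sec:pearl}

\subsection{Cells and pearls}

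We divide $D$ into $n\ge2$ copies of a cell $\cC$ in one of two ways.
\begin{enumerate}
\item $D$ is a rectangle, divided by a grid into congruent rectangles. The point $p$ is the center of $\cC$, and $d$ is half its shorter side.
\item $D$ is the annulus $a<r<b$ or the disc $r<b$ (then $a=0$), $n$ is even, and $\cC=\{a<r<b,\ |\theta|<\pi/n\}$. Let $s_n=\sin(\pi/n)$. The point $(r,0)$ is at distance $b-r$ from the outer arc, and at distance $\min\{r-a,rs_n\}$ from the rest of $\partial\cC$. These distances agree at $p=(\rho,0)$, where
\begin{equation}\label{eq:rho}
\rho=\max\Big\{\frac{a+b}2,\frac b{1+s_n}\Big\},\qquad d=b-\rho .
\end{equation}
\end{enumerate}
Let $\Gamma\subset\partial\cC$ consist of the sides that $\cC$ shares with other cells, together with the sides opposite to them. Let $m$ be the length of the shortest path in $\overline{\cC}$ from $p$ to~$\Gamma$. Clearly $m\ge d$.

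A {\em pearl} $R^{(1)}_\mu$ is a ground state on the cell, i.e., a positive solution of~\eqref{eq:R} on $\cC$ that minimizes $I_\mu$ over $H_0^1(\cC)$. By the compactness of $H^1_0\subset L^4$, pearls exist whenever $-\Delta+\mu$ is positive definite on~$\cC$. We do not need to know that they are unique, since our statements hold for every pearl. As in~\cite{FS}, odd reflections of a pearl across the interfaces give a solution $R^{(n)}_\mu$ of~\eqref{eq:R} on~$D$, the {\em necklace}.

\subsection{Single pearl at high power}

Put $k=\sqrt\mu$ and $u(x)=k^{-1}R^{(n)}_\mu(x/k)$. This scaling preserves the power, and $-\Delta u+u=u^3$ in~$kD$. In the rest of this section we restrict $u$ to the cell $\cC_k=k\cC$, where it is positive.

\begin{lem}\label{lem:conv}
The pearl is even with respect to the axis $\theta=0$ of a sector, and with respect to both axes of a rectangle. There are points $p_k$ on the axis, with $p_k=kp$ for a rectangle, such that $u(p_k+\cdot)\to Q$ in $H^1$ and uniformly. Moreover,
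\begin{equation}\label{eq:ell}
|\nabla^ju(x)|\le C_j\|u\|_{L^2(\cC_k\cap B(x,1))},\qquad x\in\overline{\cC_k},\quad j\ge0 .
\end{equation}
\end{lem}
\begin{proof}
The symmetry follows by the moving plane method of~\cite{BN}. In a sector one uses the reflections in the lines $\theta=\theta_0\in[0,\pi/n)$, which commute with $\Delta$ and map $\cC\cap\{\theta>\theta_0\}$ into~$\cC$.

The cells $\cC_k$ contain arbitrarily large discs. Hence the pearls, extended by zero, form a minimizing sequence for $I_1$, and (Q1) gives convergence in~$H^1$. The mirror image of $p_k$ serves equally well, so it lies within $o(1)$ of $p_k$, and we may move $p_k$ to the axis or axes.

Odd reflection across the straight sides removes the corners. Local elliptic estimates then bound $u$ and its derivatives uniformly. Applied to the linear equation $\Delta u=(1-u^2)u$, they give~\eqref{eq:ell}. The gradient bound makes the convergence uniform.
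\end{proof}

In particular, $P(R^{(n)}_\mu)\to n\Pcr$. Let $\varrho(x)$ be the length of the shortest path in $\overline{\cC_k}$ from $p_k$ to~$x$, and set
$$
d_k=\min_{\partial\cC_k}\varrho,\qquad m_k=\min_{k\Gamma}\varrho,\qquad
\sigma=\int_{\partial\cC_k}u_\nu^2,\qquad \tau=\int_{k\Gamma}u_\nu^2 .
$$
Since $Q>0$, we have $d_k\to\infty$. The numbers $\sigma$ and $\tau$ will measure the confinement and the coupling, respectively.

\begin{lem}\label{lem:tail}
We have $|\nabla^ju|\le C_j\min\{e^{-3\varrho/4},\sqrt k\,e^{-\varrho}\}$, and
\begin{equation}\label{eq:sigma}
ck^{-1/2}e^{-2d_k}\le\sigma\le Ce^{-2d_k},\qquad \tau\le Ce^{-2m_k}.
\end{equation}
\end{lem}
\begin{proof}
We use Agmon's identity~\cite{Agmon}
$$
\int|\nabla(e^\Phi u)|^2+(1-|\nabla\Phi|^2)e^{2\Phi}u^2=\int e^{2\Phi}u^4 .
$$
Take $\Phi=\frac34\varrho$. As $u^2\le\frac14$ outside a disc of fixed radius, $\int e^{2\Phi}u^2\le C$, and~\eqref{eq:ell} gives the first pointwise bound. Hence $\int e^{2\varrho}u^4\le C$. Now take $\Phi=(1-1/k)\varrho\ge\varrho-C$. Then
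$$
\int|\nabla(e^\Phi u)|^2+k^{-1}e^{2\Phi}u^2\le C,
$$
which gives the second pointwise bound. By Poincar\'e's inequality in the layer of width one along $\partial\cC_k$, the integral of $e^{2\Phi}u^2$ over this layer is bounded. Together with~\eqref{eq:ell}, this gives the upper bounds in~\eqref{eq:sigma}.

For the lower bound, let $x_0\in\partial\cC_k$ be nearest to~$p_k$. For some fixed $\kappa>0$, a disc of radius $2\kappa k$ touches $\cC_k$ from outside at~$x_0$. Hence $x_*=x_0+\kappa k\nu(x_0)$ satisfies $|x-x_*|^2\ge\kappa^2k^2+\frac12|x-x_0|^2$ on~$\cC_k$. Let $w=K_0(|x-x_*|)$, where $K_0(r)\sim\sqrt{\pi/2r}\,e^{-r}$ is the modified Bessel function. Then $\Delta w=w$ in $\cC_k$, and $\int_{\partial\cC_k}w^2\le Ck^{-1/2}e^{-2\kappa k}$. By Green's formula,
$$
ck^{-1/2}e^{-\kappa k-d_k}\le\int_{\cC_k}u^3w=\int_{\partial\cC_k}|u_\nu|w\le C\sqrt\sigma\,k^{-1/4}e^{-\kappa k},
$$
and the lower bound follows.
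\end{proof}

On smooth domains, the location of the peak was found by Ni and Wei~\cite{NW}. Our cells have corners, so we argue directly from the balance of boundary forces; cf.~\cite{Wei}.

\begin{lem}\label{lem:loc}
We have $p_k/k\to p$, and hence $d_k/k\to d$ and $m_k/k\to m$.

If $m\ge2d$, then $\partial\cC$ consists of two {\em ends}, which form $\Gamma$, and two {\em walls}. Let the $x_1$-direction be along the axis of symmetry that crosses the walls. Then the measures $\sigma^{-1}u_\nu^2\,ds$, rescaled to $\partial\cC$, converge to two masses $\frac12$ at $p\pm de_1$, and
\begin{equation}\label{eq:sep}
e^{-2m_k}\le Ck\sigma^2 .
\end{equation}
\end{lem}
\begin{proof}
Multiplying the equation by $\nabla u$ gives $\int_{\partial\cC_k}u_\nu^2\,\nu=0$. By Lemma~\ref{lem:tail}, the points with $|x-p_k|>d_k+\sqrt k$ contribute $o(\sigma)$ to~$\sigma$. Suppose that $\cC$ is a sector and that $p_k/k\to(\rho_*,0)$ along a subsequence. If $\rho_*>\rho$, the measures concentrate at $(b,0)$, where $\nu_1=1$. If $\rho_*<\rho$, they concentrate at $(a,0)$ or on the straight sides, where $\nu_1\le-s_n$. Both contradict the balance, so $\rho_*=\rho$.

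Let $m\ge2d$. No point of $\Gamma$ is then at distance $d$ from~$p$. Hence $D$ is a single row of cells, or an annulus with $\rho=(a+b)/2$. The boundary points nearest to $p$ are $p\pm de_1$, and the balance gives them equal masses. With $t=|p_k-kp|$, we have $d_k\le kd-t$ and $m_k\ge km-t\ge2d_k$. Now~\eqref{eq:sep} follows from~\eqref{eq:sigma}.
\end{proof}

\begin{lem}\label{lem:lower}
Consider a side in $\Gamma$ at path distance $m$ from~$p$. For each $\kappa>0$ and large $k$, the corresponding side of $\cC_k$ contains a unit segment, at a distance of order $k$ from its endpoints, on which $|u_\nu|\ge e^{-(m+\kappa)k}$.
\end{lem}
\begin{proof}
Suppose that $B(x_0,\ell)\subset\cC_k$ and $u\ge A$ on $B(x_0,1)$. Since $-\Delta u+u\ge0$, the maximum principle gives
$$
u(x)\ge A\,\frac{K_0(|x-x_0|)-K_0(\ell)}{K_0(1)},\qquad 1\le|x-x_0|\le\ell .
$$
Thus $u\ge cAk^{-1/2}e^{-|x'-x_0|}$ on $B(x',1)$ whenever $|x'-x_0|\le\ell-2$. Also, $|u_\nu|\ge cAk^{-1/2}e^{-\ell}$ at any point where $B(x_0,\ell)$ touches~$\partial\cC_k$.

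Join $p$ to an interior point of the side by a polygonal path in $\cC$ of length less than $m+\kappa/2$, whose last segment is short and normal to the side. Starting from $u\ge c$ on $B(p_k,1)$, apply the first bound a fixed number of times along the rescaled path, and the second bound on the last segment. The last disc can be shifted by a unit distance along the side.
\end{proof}

\section{Stability}\label{sec:stab}

Let $R=R^{(n)}_\mu$ and $\psi=e^{i\mu z}(R+h)$, where $h=f+ig$. The linearized equation $h_z=\mathcal Ah$ reads
\begin{equation}\label{eq:lin}
f_z=L_-g,\qquad g_z=-L_+f,
\end{equation}
where $L_+=-\Delta+\mu-3R^2$ and $L_-=-\Delta+\mu-R^2$ with Dirichlet conditions.\footnote{These operators have the opposite sign to those in~\cite{FS}.} A number $\Omega\neq0$ is an eigenvalue of $\mathcal A$ exactly when $\lambda=-\Omega^2$ is an eigenvalue of $L_-L_+$.

The orbit $\mathcal O$ of $R$ consists of its phase shifts and, on a disc or an annulus, their rotations. Its tangent space $\cT$ is spanned by $iR$ and, in the latter cases, $\partial_\theta R$. Distances to $\mathcal O$ and $\cT$ are measured in~$H^1$.

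\begin{Def}[linear stability]
The necklace is linearly stable if there is a constant $C_\mu$ such that all solutions of~\eqref{eq:lin} satisfy
$$
\dist(h(z),\cT)\le C_\mu\dist(h(0),\cT),\qquad z\in\mathbb R .
$$
\end{Def}

This implies that all eigenvalues $\Omega$ are imaginary, which is the property tested in~\cite{FS}.

\begin{thrm}\label{thm}
Let $D$ be a rectangle, a disc, or an annulus, divided into $n\ge2$ cells as in Section~\ref{sec:pearl}. There is $\mu_0$ such that the following holds for every necklace $R^{(n)}_\mu$ with $\mu>\mu_0$.
\begin{enumerate}
\item If $m\ge2d$, the necklace is linearly stable. Moreover, there are $c_\mu,C_\mu>0$ such that any solution of~\eqref{eq:NLS} with $\dist(\psi(0),\mathcal O)\le\alpha\le c_\mu$ satisfies $\dist(\psi(z),\mathcal O)\le C_\mu\alpha$ for $0\le z\le c_\mu/\alpha$.
\item If $m<2d$, the necklace is linearly and orbitally unstable. There is an eigenvalue
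\begin{equation}\label{eq:Omega}
\Omega=\mu\Big(\frac{16\Pcr}{M}\,\epsilon\Big)^{1/4}\big(e^{i\pi/4}+o(1)\big),
\end{equation}
where $-\mu\epsilon$ is the lowest eigenvalue of $L_-$, and the largest growth rate is
\begin{equation}\label{eq:rate}
\max\operatorname{Re}\Omega=e^{-(m/2+o(1))\sqrt\mu}.
\end{equation}
\end{enumerate}
\end{thrm}

The proof occupies Sections~\ref{sec:coupling}--\ref{sec:nonlin}. We work on $kD$, so that from now on $L_+=-\Delta+1-3u^2$ and $L_-=-\Delta+1-u^2$. This divides the eigenvalues of $L_\pm$ and $\mathcal A$ by~$\mu$. We denote the quadratic forms of $L_\pm$ by $q_\pm$, both on $kD$ and on a single cell.

\subsection{Coupling between pearls}\label{sec:coupling}

On a cell, put $\tilde x=x-p_k$ and
$$
Z^0=u+\tilde x\cdot\nabla u,\quad F^0=-\tfrac14|\tilde x|^2u,\qquad
Z^i=\partial_iu,\quad F^i=-\tfrac12\tilde x_iu\quad(i=1,2).
$$
Direct computation gives the following identities, the first three of which hold pointwise:
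\begin{equation}\label{eq:id}
L_+Z^0=-2u,\qquad L_+Z^1=L_+Z^2=0,\qquad L_-F^i=Z^i,\qquad \ip{Z^i}u=0 .
\end{equation}
By Lemmas~\ref{lem:conv} and~\ref{lem:tail}, $Z^i$ and $F^i$ converge in $L^2$ to their counterparts for~$Q$.

\begin{lem}\label{lem:coer}
For all $f\in H^1(\cC_k)$, with no boundary condition,
\begin{align*}
q_-[f]&\ge c\|f\|_{H^1}^2-C\ip fu^2,\\
q_+[f]&\ge c\|f\|_{H^1}^2-C\ip fu^2-C\textstyle\sum_{i=0}^2\ip f{Z^i}^2 .
\end{align*}
\end{lem}
\begin{proof}
Otherwise there are $k\to\infty$ and $f_k$ with $\|f_k\|_{H^1}=1$ and $\limsup q_\pm[f_k]\le0$, for which the relevant inner products tend to zero. A subsequence of $f_k(p_k+\cdot)$ converges weakly in $H^1_{\rm loc}$ to some $f\in H^1(\mathbb R^2)$, and $\int u^2f_k^2\to\int Q^2f^2$. By lower semicontinuity and (Q3), $f=0$. But then $q_\pm[f_k]\to1$.
\end{proof}

Let $u_j$ be equal to $u$ on the $j$th cell $\cC_{k,j}$ and to zero elsewhere, and let $U=\operatorname{span}\{u_j\}$. Let $\Pi$ be the spectral projection of $L_-$ on $(-\infty,0]$, and set
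$$
E=-L_-|_{\ran\Pi}\ge0,\qquad \epsilon=\|E\|,\qquad G=(L_-|_{\ker\Pi})^{-1}(1-\Pi).
$$
The next lemma is a tunneling estimate of the type familiar from multiple wells~\cite{HS}.

\begin{lem}\label{lem:tun}
The rank of $\Pi$ is $n$, and $\|G\|\le C$. Moreover,
\begin{equation}\label{eq:PiU}
\|(1-\Pi)w\|_{H^1}\le C\sqrt\tau\,\|w\|,\qquad w\in U,
\end{equation}
$\epsilon\le C\tau$, and $\epsilon=e^{-(2m+o(1))k}$. If $m\ge2d$, then $\ker L_-$ is spanned by $u$, and all $n-1$ nonzero eigenvalues of $E$ are $e^{-(2m+o(1))k}$.
\end{lem}
\begin{proof}
For $w=\sum c_ju_j$ and $\xi\in H_0^1(kD)$,
\begin{equation}\label{eq:flux}
q_-(w,\xi)=\sum_jc_j\int_{\partial\cC_{k,j}}u_\nu\,\xi .
\end{equation}
Thus $q_-=0$ on $U$, while $q_-\ge c\|\cdot\|^2_{H^1}$ on $U^\perp$ by Lemma~\ref{lem:coer}. By the min-max principle, $L_-$ has exactly $n$ nonpositive eigenvalues, and the others are at least~$c$.

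Write $w=\phi+w'$ with $\phi=\Pi w$. By~\eqref{eq:flux} and the trace inequality,
$$
c\|w'\|_{H^1}^2\le q_-[w']=q_-(w,w')\le C\sqrt\tau\,\|w\|\|w'\|_{H^1}.
$$
This proves~\eqref{eq:PiU}, so $\Pi:U\to\ran\Pi$ is an almost isometric bijection. Since $q_-[w]=0$, we have $\ip{E\phi}\phi=q_-[w']$. Hence $\epsilon\le C\tau$, and
$$
|q_-(w,\xi)|\le\|E\phi\|\|\xi\|+C\|w'\|_{H^1}\|\xi\|_{H^1}\le C\ip{E\phi}\phi^{1/2}\|\xi\|_{H^1}.
$$
Let $\xi\ge0$ be a bump function of fixed size, centered on the segment of Lemma~\ref{lem:lower} between cells $i$ and~$j$. Then~\eqref{eq:flux} yields $\ip{E\phi}\phi\ge e^{-(2m+o(1))k}|c_i-c_j|^2$, which gives the lower bound on~$\epsilon$. If $m\ge2d$, this applies to every pair of adjacent cells. It therefore bounds $E$ from below on the $(n-1)$-dimensional subspace $\sum c_j=0$. Finally, $L_-u=0$.
\end{proof}

We note two consequences. The operator $\Pi L_+=\Pi L_--2\Pi u^2$ is uniformly bounded on $L^2$, and
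\begin{equation}\label{eq:mass}
\textstyle\sum_j\ip f{u_j}^2\le C\big(\|\Pi f\|^2+\tau\|f\|^2\big).
\end{equation}

Let $\chi_j$ be a radial cutoff about the $j$th peak, with bounded derivatives, that equals one up to radius $d_k-1$ and vanishes beyond radius~$d_k$. Set
$$
\zeta^i_j=\chi_jZ^i_j,\qquad \delta=k^4e^{-d_k},
$$
where $Z_j^i$ is $Z^i$ on the $j$th cell.

\begin{lem}\label{lem:quasi}
In $L^2$, $L_+\zeta^0_j=-2u_j+O(\delta)$ and $L_+\zeta^i_j=O(\delta)$ for $i=1,2$. For any two functions $\zeta,\zeta'$ among the $\zeta^i_j$,
$$
q_+(\zeta,\zeta')=O(\delta^2),\qquad \|\Pi\zeta\|_{H^1}=O(\delta^2).
$$
The matrix $\ip{G\zeta}{\zeta'}$ tends to a diagonal matrix, with entries $M/4$ for $i=0$ and $\Pcr/4$ for $i=1,2$.
\end{lem}
\begin{proof}
Call the set of points at distance at least $d_k-1$ from the peak of their cell the {\em tail}. By Lemma~\ref{lem:tail}, $u$, $Z^i$, and $F^i$ have $H^1$ norm $O(\delta)$ on the tail of each cell. Cutting off the first three identities in~\eqref{eq:id} therefore produces errors that are supported in the tail and are $O(\delta)$ in~$L^2$. Their products with $\zeta'$ are $O(\delta^2)$. By the last identity in~\eqref{eq:id}, also $\ip{u_j}{\zeta'}=O(\delta^2)$. This proves the claims about $L_+$ and~$q_+$.

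By~\eqref{eq:PiU}, a unit vector $\phi\in\ran\Pi$ has norm $O(\delta)$ on the tail. Hence $\ip\zeta\phi=-\ip{\chi F}{E\phi}+O(\delta^2)=O(\delta^2)$. The $L^2$ and $H^1$ norms are uniformly equivalent on $\ran\Pi$, so the bound on $\Pi\zeta$ follows.

Lastly, $G\zeta=(1-\Pi)\chi F+O(\delta)$, so $\ip{G\zeta}{\zeta'}=\ip F{Z'}+O(\delta)$. The limits follow by parity and integration by parts.
\end{proof}

\subsection{Closely spaced pearls}\label{sec:unst}

Assume that $m<2d$. By Lemmas~\ref{lem:loc} and~\ref{lem:tun},
\begin{equation}\label{eq:close}
\delta^2=o(\sqrt\epsilon).
\end{equation}
Let $\mathcal X=H_0^1\cap\ker\Pi$. Let $V$ be the span of the $3n$ functions $v^i_j=(1-\Pi)\zeta^i_j$, and let $W$ be its $L^2$-orthogonal complement in~$\mathcal X$. For $w\in W$, the products $\ip w{u_j}$ and $\ip w{Z^i_j}$ are $O(\delta\|w\|)$. Lemmas~\ref{lem:coer} and~\ref{lem:quasi} therefore give, for $v\in V$ and $w\in W$,
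\begin{equation}\label{eq:blocks}
|q_+[v]|\le C\delta^2\|v\|^2,\quad |q_+(v,w)|\le C\delta\|v\|\|w\|_{H^1},\quad q_+[w]\ge c\|w\|_{H^1}^2 .
\end{equation}

\begin{proof}[Proof of~\eqref{eq:Omega}]
Let $\lambda=\sqrt\epsilon\,\omega$, with $\omega$ in a compact subset of $\mathbb C\setminus\{0\}$. Given a unit vector $\phi\in\ran\Pi$, we look for $f'\in\mathcal X$ such that
\begin{equation}\label{eq:red}
q_+(f',\xi)-\lambda\ip{Gf'}\xi=-q_+(\phi,\xi)\qquad\mbox{for all }\xi\in\mathcal X .
\end{equation}
Write $f'=\lambda^{-1/2}v+w$, and multiply the equations with $\xi\in V$ by~$\lambda^{-1/2}$. By~\eqref{eq:close} and~\eqref{eq:blocks}, the operator acting on $(v,w)$ is
$$
\begin{pmatrix}-G_V&0\\0&q_+|_W\end{pmatrix}+o(1),
$$
where $G_V$ is the form of $G$ on~$V$. It is uniformly invertible. Hence~\eqref{eq:red} has a unique solution, which is analytic in~$\lambda$. By Lemma~\ref{lem:quasi},
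$$
\lambda f'=-\frac8M\sum_j\ip\phi{u_j}v^0_j+o(1).
$$
Let $f=\phi+f'$, and define the linear map $S(\lambda)$ on $\ran\Pi$ by $S(\lambda)\phi=\Pi L_+f$. By Lemma~\ref{lem:quasi} and~\eqref{eq:PiU},
$$
\lambda S(\lambda)\phi=\frac{16}M\sum_j\ip\phi{u_j}\Pi u_j+o(1)=c_0\phi+o(1),\qquad c_0:=\frac{16\Pcr}M .
$$
Equation~\eqref{eq:red} says that $L_+f=\lambda Gf'+S(\lambda)\phi$. Therefore $L_-L_+f=\lambda f'-ES(\lambda)\phi$, and $\lambda$ is an eigenvalue whenever $\lambda+ES(\lambda)$ is singular, i.e., whenever
$$
\det\big(\omega^2+\epsilon^{-1}E\,\lambda S(\lambda)\big)=0 .
$$
Any sequence $k\to\infty$ has a subsequence along which the eigenvalues of $E/\epsilon$ converge to numbers $1=t_1\ge\dots\ge t_n\ge0$. The determinant then converges locally uniformly to $\prod_j(\omega^2+c_0t_j)$. By Hurwitz's theorem it has a zero $\omega=-i\sqrt{c_0}+o(1)$. Since $\Omega^2=-\lambda$, this is~\eqref{eq:Omega} after scaling back.
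\end{proof}

\begin{proof}[Proof of~\eqref{eq:rate}]
By~\eqref{eq:Omega} and Lemma~\ref{lem:tun}, it suffices to show that every eigenvalue $\lambda\notin[0,\infty)$ of $L_-L_+$ is $O(\sqrt\epsilon)$. We may assume that $|\lambda|\ge\sqrt\epsilon$. Let $f=\phi+f'$ be a unit eigenfunction, with $\phi=\Pi f$, and regard the forms as Hermitian. From $\lambda\phi=-E\Pi L_+f$ we get $\|\phi\|\le C\sqrt\epsilon$. From $(1-\Pi)L_+f=\lambda Gf'$ we get
\begin{equation}\label{eq:ray}
q_+[f]=\lambda\ip{Gf'}{f'}+O(\sqrt\epsilon).
\end{equation}
If $\lambda$ is not real, then $q_+[f]=0$, because $\lambda q_+[f]=q_-[L_+f]$ is real. If $\lambda<0$, then $q_+[f]\le C\sqrt\epsilon$ by~\eqref{eq:ray}, while $q_+[f]=q_+[f']+O(\sqrt\epsilon)\ge-C\sqrt\epsilon$ by~\eqref{eq:close} and~\eqref{eq:blocks}. In both cases $q_+[f]=O(\sqrt\epsilon)$. Hence $\|f'\|_{H^1}\le C$, and $\ip{Gf'}{f'}\ge\|f'\|^4/q_-[f']\ge c$. Now~\eqref{eq:ray} gives $|\lambda|\le C\sqrt\epsilon$.
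\end{proof}

\subsection{Widely spaced pearls}\label{sec:st}

Assume that $m\ge2d$. The linearized energy is indefinite, so it does not give stability by itself. We show that all its negative directions at fixed power belong to $n-1$ oscillating modes, and then reverse the sign of their energy. This way of counting goes back to the theory of the Krein signature; see~\cite{KKS,KM}.

\subsubsection{Confinement by the walls}

In each cell we use the coordinates of Lemma~\ref{lem:loc}. ``Even'' and ``odd'' refer to the reflection that exchanges the two ends. Let $y_j^*$ be the restriction to the $j$th cell of $k^{-1}\partial_\theta u$ on an annulus, and of $\partial_2u$ on a rectangle. Let $Y^*\subset L^2$ be the span of the~$y_j^*$. These functions slide the pearls along the necklace.

\begin{lem}\label{lem:wall}
There is a constant $C_0$ such that for all $f\in H^1_0(kD)$,
\begin{equation}\label{eq:wall}
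\tilde q[f]:=q_+[f]+\frac{C_0}{k^2\sigma}\sum_j\ip f{u_j}^2\ \ge\ c\,\sigma\dist_{L^2}(f,Y^*)^2 .
\end{equation}
\end{lem}
\begin{proof}
It suffices to prove this on one cell, for $f\in H^1(\cC_k)$ that vanishes on the walls. The even and odd parts of $f$ decouple.

{\em Odd functions.} The function $y^*$ is odd, solves $L_+y^*=0$, and vanishes on the walls. Its normal derivative vanishes on the ends, because $u$ extends oddly across them. Hence $q_+(y^*,f)=0$ for all admissible~$f$. As $y^*$ converges to a nonzero multiple of $\partial_2Q$, we can write $f=ty^*+g$ with $g\perp Z^2$. Being odd, $g$ is also orthogonal to $u$, $Z^0$, and~$Z^1$. By Lemma~\ref{lem:coer}, $q_+[f]=q_+[g]\ge c\|g\|^2$.

{\em Even functions.} Write $f=Z+g$, where $Z=\beta_0k^{-1}Z^0+\beta_1Z^1$ and $g\perp Z^0,Z^1$. Then $g\perp Z^2$ and $\ip gu=\ip fu$, so
\begin{equation}\label{eq:g}
q_+[g]\ge c\|g\|_{H^1}^2-C\ip fu^2 .
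\end{equation}
We have $q_+[f]=q_+[g]+2q_+(Z,f)-q_+[Z]$. By Green's formula and~\eqref{eq:id}, this becomes
\begin{equation}\label{eq:main}
q_+[f]=q_+[g]-\frac{4\beta_0}k\ip fu-\int_{\rm walls}ZZ_\nu+\int_{\rm ends}Z_\nu(Z+2g).
\end{equation}

Note that $Z=X\cdot\nabla u+\beta_0u/k$, where $X=\beta_1e_1+\beta_0\tilde x/k$. On the walls, $g=-Z=-(X\cdot\nu)u_\nu$. By the trace inequality and Lemma~\ref{lem:loc},
$$
C\|g\|_{H^1}^2\ge\int_{\rm walls}(X\cdot\nu)^2u_\nu^2
=\frac\sigma2\Big[(\beta_0d+\beta_1)^2+(\beta_0d-\beta_1)^2+o(|\beta|^2)\Big].
$$
Therefore
\begin{equation}\label{eq:beta}
\sigma|\beta|^2\le C\|g\|_{H^1}^2 .
\end{equation}

Next we bound the boundary terms in~\eqref{eq:main}. Let ${\bf t}$ be the unit tangent to a wall. There $u=\Delta u=0$ and the curvature is $O(1/k)$, so $\nabla^2u(\nu,\nu)=O(|u_\nu|/k)$ and $\nabla^2u({\bf t},\nu)=\partial_{\bf t}u_\nu$. Since $Z_\nu=\nabla^2u(X,\nu)+2\beta_0u_\nu/k$,
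$$
ZZ_\nu=\tfrac12(X\cdot\nu)(X\cdot{\bf t})\,\partial_{\bf t}(u_\nu^2)+O(|\beta|^2u_\nu^2/k).
$$
We integrate by parts along the wall. There are no endpoint terms, as $\nabla u=0$ at the corners, and the derivative of $(X\cdot\nu)(X\cdot{\bf t})$ is $O(|\beta|^2/k)$. Thus $\int_{\rm walls}ZZ_\nu=O(\sigma|\beta|^2/k)$. On the ends, the $L^2$ norms of $Z$ and $Z_\nu$ are $O(ke^{-m_k}|\beta|)=o(\sqrt\sigma|\beta|)$, by Lemma~\ref{lem:tail} and~\eqref{eq:sep}.

By~\eqref{eq:beta}, both boundary terms in~\eqref{eq:main} are $o(\|g\|^2_{H^1})$. The term containing $\beta_0$ is bounded by $C\|g\|_{H^1}|\ip fu|/(k\sqrt\sigma)$. Using~\eqref{eq:g} and $k^2\sigma\le1$, we obtain
$$
q_+[f]\ge c\|g\|_{H^1}^2-\frac{C}{k^2\sigma}\ip fu^2 .
$$
Finally, $\sigma\|f\|^2\le C\|g\|_{H^1}^2$ by~\eqref{eq:beta}.
\end{proof}

\subsubsection{Modes of negative energy}

On $\mathcal H=H_0^1(kD)\cap u^\perp$ we define
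$$
J_+[f]=\ip{Gf}f,\qquad J_-[f]=\ip{E^{-1}\Pi f}{\Pi f},\qquad J=J_+-J_- .
$$
Thus $J_\pm\ge0$, and $J$ is the form of~$L_-^{-1}$. Put $\eta=k^2e^{-m_k}$. By Lemma~\ref{lem:tun},
\begin{equation}\label{eq:Jm}
c\tau^{-1}\|\Pi f\|^2\le J_-[f]\le e^{o(k)}\eta^{-2}\|\Pi f\|^2 .
\end{equation}
Combining this with~\eqref{eq:sigma}, \eqref{eq:sep}, and~\eqref{eq:mass} gives
\begin{equation}\label{eq:pen}
0\le\tilde q[f]-q_+[f]\le C\min\Big\{\frac\sigma k,\frac{\eta^2}\sigma\Big\}\big(J_-[f]+\|f\|^2\big).
\end{equation}

Let $y_j\in\mathcal H$ be the product of $y_j^*$ with an even cutoff that vanishes on the ends of the cell, has bounded gradient, and equals one outside a layer of bounded width along the ends. By Lemma~\ref{lem:tail}, $\|y_j-y_j^*\|_{H^1(\cC_{k,j})}\le C\eta$. Let $Y$ be the span of the~$y_j$.

\begin{lem}\label{lem:y}
For $y\in Y$,
$$
\tilde q[y]=q_+[y]\le C\eta^2\|y\|^2,\qquad J_+[y]\ge c\|y\|^2,\qquad J_-[y]=o(\|y\|^2).
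$$
\end{lem}
\begin{proof}
The first claim holds because $y\perp U$ and, on the $j$th cell, $q_+[y_j]=q_+[y_j-y_j^*]$.

Let $\phi\in\ran\Pi$ be a unit vector, and let $\phi^o$ be its odd part on a cell. The elements of $U$ are even, so $\|\phi^o\|\le C\eta$ by~\eqref{eq:PiU}. Also $\|L_-\phi^o\|\le\epsilon\le C\eta^2$. Let $w=(e^{-\gamma|\tilde x|}-e^{-\gamma d_k})_+$, so that $|\nabla w|\le\gamma(w+e^{-\gamma d_k})$. Since $w\phi^o$ is odd, Lemma~\ref{lem:coer} gives
$$
c\|w\phi^o\|^2\le q_-[w\phi^o]=\|\phi^o\nabla w\|^2+\ip{L_-\phi^o}{w^2\phi^o}.
$$
For a small fixed $\gamma>0$, this implies $\|e^{-\gamma|\tilde x|}\phi^o\|\le C\eta(e^{-\gamma d_k}+\eta)$. As $y_j$ is odd and $\|e^{\gamma|\tilde x|}y_j\|\le C$, we get $\|\Pi y\|\le\eta e^{-ck}\|y\|$. The bound on $J_-$ now follows from~\eqref{eq:Jm}. The bound on $J_+$ follows from $\|(1-\Pi)y\|^4\le J_+[y]\,q_-[(1-\Pi)y]$.
\end{proof}

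\begin{lem}\label{lem:neg}
There are $f_1,\dots,f_{n-1}\in\mathcal H$ and $\lambda_1,\dots,\lambda_{n-1}>0$ such that $q_+(f_i,\cdot)=\lambda_iJ(f_i,\cdot)$ on $\mathcal H$, $J[f_i]=-1$, and $J(f_i,f_j)=0$ for $i\ne j$.
\end{lem}
\begin{proof}
We study the forms $T_\lambda=q_+-\lambda J$ on $\mathcal H$ for $\lambda_-\le\lambda\le\lambda_+$, where
$$
\lambda_-=\eta^2\sigma^{-3/4},\qquad \lambda_+=\sigma k^{-1/2}.
$$
Recall that $\sigma$ is exponentially small. By~\eqref{eq:sep}, $\lambda_-\le Ck^5\sigma^{5/4}=o(\lambda_+)$.

{\em Step 1: $T_{\lambda_+}$ is positive definite on a subspace of codimension~$n$.}
For $0\ne f\perp Y^*$, by~\eqref{eq:wall} and~\eqref{eq:pen},
$$
T_{\lambda_+}[f]\ge\Big(c\sigma-\frac{C\sigma}k-C\lambda_+\Big)\|f\|^2+\Big(\lambda_+-\frac{C\sigma}k\Big)J_-[f]>0 .
$$

{\em Step 2: $T_{\lambda_-}$ is negative definite on a subspace of dimension $2n-1$.}
Let $s=\sigma^{7/8}$, and note that $\delta^2=o(s)$. Let $v=\sum c_j(\zeta_j^0+su_j)$ with $\sum c_j=0$, so that $v\in\mathcal H$. By Lemma~\ref{lem:quasi},
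$$
q_+[\zeta_j^0+su_j]=-4s\|u_j\|^2+o(s),\qquad \|\Pi v\|\le Cs\|v\| .
$$
Hence $q_+[v]\le-cs\|v\|^2$. By~\eqref{eq:Jm}, $\lambda_-J_-[v]\le e^{o(k)}\sigma\|v\|^2=o(s)\|v\|^2$. For $y\in Y$ we have $\ip vy=q_+(v,y)=0$ by parity. Therefore, by Lemma~\ref{lem:y},
\begin{align*}
T_{\lambda_-}[v+y]&\le q_+[v]+q_+[y]+\lambda_-\big(J_+[v]-\tfrac12J_+[y]+2J_-[v]+2J_-[y]\big)\\
&\le-cs\|v\|^2-c\lambda_-\|y\|^2 .
\end{align*}

{\em Step 3: $J$ is negative definite on the kernel of $T_\lambda$, for every $\lambda\in[\lambda_-,\lambda_+]$.}
Suppose that $f$ is a unit vector in this kernel with $J[f]\ge0$. Then $J_-[f]\le J_+[f]\le C$ and $q_+[f]=\lambda J[f]\le C\lambda$. By~\eqref{eq:pen},
$$
\tilde q[f]\le C\lambda+C\min\{\sigma/k,\eta^2/\sigma\}=o(\sigma).
$$
By~\eqref{eq:wall}, there is $y\in Y$ with $\|f-y\|=o(1)$. Lemma~\ref{lem:y} and the Cauchy--Schwarz inequality for $J_-$ then give $J(f,y)=J_+[y]+o(1)\ge c$. On the other hand, $\lambda J(f,y)=q_+(f,y)=\tilde q(f,y)$, and $\tilde q$ is nonnegative. Hence
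$$
|J(f,y)|\le\frac{\tilde q[f]^{1/2}\tilde q[y]^{1/2}}\lambda
\le\frac{C\eta}{\sqrt\lambda}+\frac{C\eta^2}{\lambda\sqrt\sigma}\le C\sigma^{1/4},
$$
which is a contradiction.

{\em Conclusion.} The form $T_\lambda$ has discrete eigenvalues $\Theta_1(\lambda)\le\Theta_2(\lambda)\le\cdots$ relative to $L^2$, and they are continuous in~$\lambda$. By Steps 1 and~2, each of $\Theta_{n+1},\dots,\Theta_{2n-1}$ vanishes somewhere in $(\lambda_-,\lambda_+)$. The kernels at these points have total dimension at least $n-1$. Kernels at different $\lambda$ are $J$-orthogonal, and by Step~3 each has a $J$-orthogonal basis with $J[f_i]=-1$.
\end{proof}

\subsubsection{Linear stability}

From here to the end of Section~\ref{sec:nonlin}, $k$ is fixed and constants may depend on it.

By Lemma~\ref{lem:neg}, $g_i:=\lambda_i^{-1}L_+f_i$ differs from $L_-^{-1}f_i$ by a multiple of $u$, so $L_-g_i=f_i$. The real span $\cN$ of the functions $f_j$ and $ig_j$ is thus invariant under~\eqref{eq:lin}. The linearized energy
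$$
\cE[h]=q_+[f]+q_-[g]
$$
is conserved. It is negative definite on $\cN$, because $q_+(f_i,f_j)=\lambda_iJ(f_i,f_j)$ and $q_-(g_i,g_j)=J(f_i,f_j)$. Let $h_\cN$ be the $\cE$-orthogonal projection of $h$ on~$\cN$. This projection commutes with the flow, and $\ip fu$ is conserved as well. Hence, for any constant~$A$,
$$
\mathcal L[h]:=\cE[h]-2\cE[h_\cN]+A\ip fu^2
$$
is conserved by~\eqref{eq:lin}. Linear stability follows from the next lemma.

\begin{lem}\label{lem:L}
For $A$ large, $c\dist(h,\cT)^2\le\mathcal L[h]\le C\dist(h,\cT)^2$.
\end{lem}
\begin{proof}
Let $\mathcal K=Y^*\cap H_0^1$. By Hopf's lemma, $y_j^*$ has a nonzero trace on the ends of its cell. Hence $\mathcal K$ is spanned by $\partial_\theta u$ on an annulus, and is trivial on a rectangle. In both cases $\dim\cT=\dim\mathcal K+1$.

Consider the space $\{h:f\perp u\}$. By Lemmas~\ref{lem:coer} and~\ref{lem:wall}, $\cE$ is positive definite on its subspace $\{f,g\perp U,\ f\perp\mathcal K\}$, whose codimension is $2(n-1)+\dim\cT$. On the other hand, $\cE\le0$ on $\cN\oplus\cT$, which has exactly this dimension and so is a maximal nonpositive subspace. Since $\cT$ lies in the kernel of $\cE$, it follows that $\cE[h]>0$ whenever $f\perp u$, $h_\cN=0$, and $h\notin\cT$. Therefore
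$$
\mathcal L[h]=\cE[h-h_\cN]-\cE[h_\cN]>0\qquad\mbox{if $f\perp u$ and $h\notin\cT$}.
$$

The form $\mathcal L$ is unchanged when an element of $\cT$ is added to $h$, which gives the upper bound. If the lower bound failed for every $A$, there would be $h_l\perp\cT$ with $\|h_l\|_{H^1}=1$, $\ip{\operatorname{Re}h_l}u\to0$, and $\limsup(\cE[h_l]-2\cE[(h_l)_\cN])\le0$. The last form is $\|h\|_{H^1}^2$ plus a weakly continuous form. A weak limit of $h_l$ must then vanish by the strict positivity above, and so the form tends to one along a subsequence, a contradiction.
\end{proof}

\subsection{Nonlinear dynamics}\label{sec:nonlin}

We now deduce the nonlinear statements of Theorem~\ref{thm}. The arguments are of a standard type; cf.~\cite{GSS}. For $\|h\|_{H^1}\le1$, the nonlinear terms in the equation for $h$ are $O(\|h\|_{H^1}^2)$ in $L^2$, and
\begin{equation}\label{eq:action}
(H+P)(u+h)=(H+P)(u)+\cE[h]+O(\|h\|_{H^1}^3).
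\end{equation}

\begin{proof}[The case $m\ge2d$]
While $\psi$ is close to $\mathcal O$, the implicit function theorem lets us write $e^{-iz}\psi$ as a phase shift (and rotation) of $u+h$, with $h\perp\cT$ in~$L^2$. Differentiating this constraint shows that the modulation parameters have derivatives $O(\|h\|_{H^1})$. Hence $h_z=\mathcal Ah$, up to an element of $\cT$ and a term that is $O(\|h\|_{H^1}^2)$ in~$L^2$. The map $h\mapsto h_\cN$ is given by inner products with the functions $f_j,g_j\in H_0^1$, and it vanishes on~$\cT$. Thus $\frac d{dz}\cE[h_\cN]=O(\|h\|_{H^1}^3)$.

By~\eqref{eq:action} and the conservation laws, $\cE[h]=O(\alpha^2+\|h\|_{H^1}^3)$ and $\ip fu=O(\alpha+\|h\|^2)$. Lemma~\ref{lem:L} gives
$$
\|h(z)\|_{H^1}^2\le C\Big(\alpha^2+\|h(z)\|_{H^1}^3+\int_0^z\|h\|_{H^1}^3\Big).
$$
By continuity, $\|h(z)\|_{H^1}\le C\alpha$ for $0\le z\le c/\alpha$.
\end{proof}

\begin{proof}[The case $m<2d$]
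The operator $\mathcal A$ is a bounded perturbation of a skew-adjoint operator on $L^2$ with Hilbert--Schmidt inverse. By Keldysh's theorem~\cite[Chapter~V]{GK}, the generalized eigenvectors of such an operator are complete, and the same holds for~$\mathcal A^*$. Let $\mathcal P$ be the Riesz projection of $\mathcal A$ on the eigenvalues with $|\Omega|\le N$. Then $\ker\mathcal P$ decreases to $\{0\}$ as $N\to\infty$, so by Rellich's theorem $\|h\|/\|h\|_{H^1}\to0$ uniformly on $\ker\mathcal P$. We can therefore fix $N$ so that
\begin{equation}\label{eq:fin}
\|h\|_{H^1}^2\le C\cE[h]+C'\|\mathcal Ph\|^2\qquad\mbox{for all }h\in H_0^1,
\end{equation}
and so that the eigenvalue~\eqref{eq:Omega} is included.

Let $\gamma>0$ be the largest real part of an eigenvalue on $\ran\mathcal P$, and let $h_0\ne0$ be the real part of a corresponding eigenvector of the system~\eqref{eq:lin}. Then $\|e^{z\mathcal A}h_0\|$ is comparable to $e^{\gamma z}$, and $\|e^{z\mathcal A}\mathcal P\|\le Ce^{3\gamma z/2}$. Let $\psi=e^{iz}(u+h)$ with $h(0)=\alpha h_0$. While $h$ is small, \eqref{eq:action} and~\eqref{eq:fin} give $\|h\|_{H^1}\le C(\alpha+\|\mathcal Ph\|)$. By Duhamel's formula and continuity,
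$$
\mathcal Ph(z)=\alpha e^{z\mathcal A}h_0+O(\alpha^2e^{2\gamma z})
$$
until $\alpha e^{\gamma z}$ reaches a small fixed number~$\kappa$. At that point $\|h\|_{H^1}\le C\kappa$, and the spectral component of $\mathcal Ph$ in $\operatorname{Re}\Omega>0$ has norm at least~$c\kappa$. The points of $\mathcal O-u$ of norm $O(\kappa)$ lie within $O(\kappa^2)$ of $\cT\subset\ker\mathcal A$, on which this component vanishes. Hence $\dist(\psi(z),\mathcal O)\ge c'\kappa$, however small $\alpha$ is. This completes the proof of Theorem~\ref{thm}.
\end{proof}

\subsection{Rectangular, circular, and annular necklaces}

\begin{cor}\label{cor:geo}
For all large $\mu$:
\begin{enumerate}
\item A rectangular necklace is linearly stable if and only if its cells form a single row and their length along the row is at least twice their width.
\item Every circular necklace is unstable.
\item An annular necklace with $n\ge4$ is linearly stable if and only if~\eqref{eq:ann} holds. For $n=2$ the condition is
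$$
\sqrt{\rho^2-a^2}+a\arcsin(a/\rho)\ge b-a,\qquad \rho=(a+b)/2 .
$$
\end{enumerate}
\end{cor}
\begin{proof}
A grid with at least two rows and two columns has $m=d$. In a single row, $2m$ is the length of a cell and $2d$ is its shorter side.

For a sector we use~\eqref{eq:rho}. If $\rho=b/(1+s_n)$, as is the case on a disc, the inscribed disc touches $\Gamma$. Then $m=d$, and~\eqref{eq:ann} fails. Otherwise $\rho=(a+b)/2$ and $2d=b-a$, and~\eqref{eq:ann} reads $\rho s_n\ge2d$. This implies $m\ge2d$, since $m\ge\rho s_n$. Conversely, let $\rho s_n<2d$ and $n\ge4$. Since $s_n\le\frac45$, we have $a<\rho(1-s_n/2)\le\rho\cos(\pi/n)$. The perpendicular from $p$ to $\Gamma$ then avoids the hole, and $m=\rho s_n<2d$. For $n=2$, the shortest path runs along a tangent to the inner circle and then along this circle.
\end{proof}

\begin{cor}\label{cor:power}
If $m\ge2d$, there is $P_0<n\Pcr$ such that every power in $(P_0,n\Pcr)$ is the power of a linearly stable $n$-pearl necklace.
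\end{cor}
\begin{proof}
Let $0<P_1<\Pcr$. By (Q2) and compactness, $H$ has a positive minimizer $R$ on $\{v\in H_0^1(\cC):P(v)=P_1\}$. It solves~\eqref{eq:R} for some $\mu$, and testing with the first Dirichlet eigenfunction shows that $-\Delta+\mu$ is positive definite.

As observed in~\cite{DST}, such a minimizer also minimizes~$I_\mu$. Indeed, $\frac12I_\mu(v)^2=\max_t(H+\mu P)(tv)$. Choosing $t$ with $P(tv)=P_1$ shows that this is at least $(H+\mu P)(R)=\frac12I_\mu(R)^2$. Thus $R$ is a pearl, and its necklace has power~$nP_1$.

By Theorem~\ref{thm}, it remains to show that $\mu\to\infty$ as $P_1\uparrow\Pcr$. Otherwise $\|R\|_{L^4}^2=I_\mu(R)$, and hence $\|R\|_{H^1}$, is bounded along a subsequence. Testing with concentrated, truncated copies of $Q$ shows that $\limsup H(R)\le0$. A weak limit of $R$ would then have power $\Pcr$ and $H\le0$, contrary to (Q2).
\end{proof}

\noindent{\bf Remark.} By Corollaries~\ref{cor:geo} and~\ref{cor:power}, a rectangle of aspect ratio at least $2n$ supports linearly stable solitary waves with powers arbitrarily close to~$n\Pcr$. For even $n\ge4$, so does every annulus with $a/b\ge(2-s_n)/(2+s_n)$. This threshold is about $0.478$ for four pearls, and is exactly $3/5$ for six.

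\end{document}
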